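\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\def\ve{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Two-scale convergence and local periodicity]{Two-scale compactness of gradients characterises locally-periodic microstructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all microstructures for which two-scale limits of gradients have the form known from locally-periodic homogenization. A microstructure is an arbitrary sequence of measurable maps into the torus, and the lattice is a bounded measurable matrix field with bounded inverse. In dimension $d\ge2$ the compactness theorem for gradients holds if and only if the microstructure is locally-periodic, with a period that may vary in space. The same condition is equivalent to the validity of the cell formula in linear elasticity. For Lipschitz lattices, the error in the compactness theorem is comparable, from above and from below, to a distance from local periodicity. As an application we homogenize non-periodic plywood structures whose rotation angle is only differentiable almost everywhere.
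\end{abstract}

\section{Introduction}
In fibrous tissues and graded composites, the lattice on which the microstructure repeats changes from point to point. Briane \cite{Br93,Br94} homogenized such media by cutting the domain into small pieces and freezing the lattice in each piece. Ptashnyk \cite{Pt13} built a notion of two-scale convergence on this construction, extending that of Nguetseng \cite{Ng} and Allaire \cite{Al}. In \cite{Pt13} the pieces are cubes of side $\ve^r$ with $0<r<1$, the period is $\ve$, and the lattice is given by a Lipschitz matrix field $D$. The main theorem states that, if $u^\ve\rightharpoonup u$ in $H^1$, then a subsequence of the gradients has a two-scale limit of the form
\begin{equation}\label{form}
\nabla u(x)+D^{-T}(x)\nabla_yu_1(x,y),\qquad y\in\T^d=\R^d/\Z^d .
\end{equation}

This theorem was extended to $W^{1,p}$, $1<p<\infty$, and to an unfolding operator in \cite{Pt15}. It has been applied to residual stresses \cite{Se} and to plant tissues \cite{Pt26}. Faraco, Guijarro, Kurylev and Ruiz \cite{FGKR} proved a version on manifolds, with smooth frames and Voronoi cells. Two-scale convergence along more general oscillating maps or operators was studied in \cite{Ale,MT,HSSW,Si}. These works give sufficient conditions for \eqref{form}. It is observed in \cite{Pt13} that local periodicity is essential to the proof. To our knowledge it was not known whether it is essential to the result.

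We show that it is. We start from arbitrary measurable maps $\Phi^\ve:\Omega\to\T^d$ in place of $x/\ve$, with no given length scale, and from a measurable $D$. Theorem~\ref{main} states that for $d\geq 2$ the form \eqref{form} holds exactly when $\Phi^\ve$ is asymptotically given by the construction of Briane and Ptashnyk, provided the size of the cubes and the period may change from cube to cube. This is true in $W^{1,p}$ for all $1\le p\le\infty$. Theorem~\ref{quant} is the sharp quantitative form of the equivalence for the Lipschitz lattices of \cite{Pt13}.

The proof of sufficiency follows the ideas of \cite{Br94,Pt13}. The new part is necessity. Formula \eqref{form} forces $e^{2\pi ik\cdot\Phi^\ve}$ to oscillate only in the direction $D^{-T}k$, which is a condition on H-measures in the sense of Tartar \cite{Ta}. In the exact case this leads to Pexider's equation $f(x_1)g(x_2)=h(x_1+x_2)$, whose non-zero solutions are exponentials. We prove that this equation is linearly stable when the error is measured in $H^{-1}$, and we apply the estimate at a scale selected separately at each point. The basic tool is the div-curl lemma of Murat and Tartar \cite{Mu}. Products of three waves with directional constraints were studied earlier by Joly, M\'etivier and Rauch \cite{JMR} and, in the resonant case, by M\'etivier and Schochet \cite{MS}; we do not use their results. The form of our estimate is modelled on geometric rigidity \cite{FJM}.

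In Section~\ref{hom} we show that local periodicity is also equivalent to the cell formula. We then treat the non-periodic plywood structure, for which \cite{Pt13,Pt26} assume a $C^2$ rotation angle.

\section{Description of the microstructures}\label{descr}
Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let $\ve$ run through a sequence tending to $0$. A \emph{microstructure} is a sequence of measurable maps $\Phi^\ve:\Omega\to\T^d$. The value $\Phi^\ve(x)$ is the position of $x$ in the unit cell. A \emph{lattice} is a measurable map $D:\R^d\to GL_d(\R)$ with $D$ and $D^{-1}$ bounded. The microstructures of \cite{Pt13} are
\begin{equation}\label{PtPhase}
\Phi^\ve(x)=D^{-1}(x_n^\ve)(x-\tilde x_n^\ve)/\ve\quad\text{for }x\in\Omega_n^\ve,
\end{equation}
where the $\Omega^\ve_n$ are cubes of side $\ve^r$ and $x_n^\ve,\tilde x_n^\ve\in\Omega_n^\ve$.

The \emph{non-periodic plywood structure} \cite{Br93,Pt13} in $\R^3$ consists of layers of height $\ve$, each containing one plane of parallel fibres. Fix $0<a<1/2$ and $\gamma:\R\to\R$, and put
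\[
\mathcal R(\alpha)x=(x_1\cos\alpha+x_2\sin\alpha,\ -x_1\sin\alpha+x_2\cos\alpha,\ x_3).
\]
Write $x_3=s^\ve(x_3)+\ve t^\ve(x_3)$ with $s^\ve\in\ve\Z$ and $t^\ve\in[-\frac12,\frac12)$. The fibres occupy the set
\begin{equation}\label{fibres}
\Omega_f^\ve=\{x\in\Omega:\ \dist(\Psi_2^\ve(x),\Z)^2+t^\ve(x_3)^2\le a^2\},\qquad
\Psi^\ve(x)=\mathcal R\big(\gamma(s^\ve(x_3))\big)x/\ve .
\end{equation}

For an elasticity tensor $E^\ve$ and data $G\in H^{-1}(\Omega)^d$, $g\in H^1(\Omega)^d$, we consider
\begin{equation}\label{elast}
-\dv\big(E^\ve e(u^\ve)\big)=G\ \text{ in }\Omega,\qquad u^\ve=g\ \text{ on }\partial\Omega,
\end{equation}
where $e(u)$ is the symmetric gradient. Elasticity tensors are always bounded, have the usual symmetries, and are uniformly positive definite on symmetric matrices.

\section{Two-scale convergence for general microstructures}\label{twoscale}
We write $Y=[0,1]^d$, $Q(x,r)=x+(-r,r)^d$, $Q_r=Q(0,r)$ and $\omega_k(y)=e^{2\pi ik\cdot y}$. For $y\in\T^d$, $|y|$ is the distance to $0$. The maximal function is $M\nu(x)=\sup_r\fint_{Q(x,r)}\nu$. Functions may be complex-valued. With the canonical basis $e_1,\dots,e_d$ we set
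\[
K=\{e_1,\dots,e_d\}\cup\{e_1+e_2,\dots,e_1+e_d\}.
\]
A \emph{test function} is a bounded function $\psi$ on $\Omega\times\T^d$ that is measurable in $x$ and continuous in $y$. We put $\mathcal L^\ve\psi(x)=\psi(x,\Phi^\ve(x))$.

\begin{definition}
An equi-integrable bounded sequence $\{v^\ve\}\subset L^1(\Omega)$ \emph{converges two-scale} to $v\in L^1(\Omega\times\T^d)$ if $\int_\Omega v^\ve\mathcal L^\ve\psi\,dx\to\int_\Omega\int_{\T^d}v\psi\,dy\,dx$ for all test functions $\psi$.

Let $1\le p\le\infty$. We say that \emph{$(G_p)$ holds} if the following is true. Whenever $u^\ve\rightharpoonup u$ in $W^{1,p}(\Omega)$ along a subsequence (weakly$*$ if $p=\infty$), then $u^\ve\to u$ two-scale, and along a further subsequence $\nabla u^\ve$ converges two-scale to a limit \eqref{form} with $u_1,\nabla_yu_1\in L^p(\Omega\times\T^d)$.
\end{definition}

For \eqref{PtPhase} and sequences bounded in $L^2$, this is the convergence of \cite{Pt13}, written on the reference cell. The main theorem of \cite{Pt13} is $(G_2)$.

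\begin{definition}\label{LP}
A microstructure is \emph{locally-periodic with lattice $D$} if for each $\ve$ there are finitely many disjoint cubes $\Omega_n\subset\Omega$ of sides $\ell_n$, numbers $\lambda_n\in\R\setminus\{0\}$, shifts $c_n\in\T^d$ and uniformly bounded matrices $D_n$ with uniformly bounded inverses, such that, as $\ve\to0$,
\begin{equation}\label{LPeq}
\max_n\Big(\ell_n+\frac{|\lambda_n|}{\ell_n}\Big)+\Big|\Omega\setminus\bigcup_n\Omega_n\Big|
+\sum_n\int_{\Omega_n}\Big(|D-D_n|+\Big|\Phi^\ve(x)-c_n-\frac{D_n^{-1}x}{\lambda_n}\Big|\Big)dx\to0 .
\end{equation}
\end{definition}

The main results are the next two theorems.

\begin{theorem}\label{main}
For every microstructure $\{\Phi^\ve\}$ and every lattice $D$ the following are equivalent.
\begin{itemize}
\item[(a)] $\{\Phi^\ve\}$ is locally-periodic with lattice $D$.
\item[(b)] $(G_p)$ holds for all $p\in[1,\infty]$.
\item[(c)] $(G_p)$ holds for some $p\in[1,\infty]$.
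\item[(d)] For each $k\in K$, each $\tau\in L^\infty(\Omega)^d$ with $\tau\cdot D^{-T}k=0$, and each sequence $\{u^\ve\}$ bounded in $W^{1,\infty}(\Omega)$, we have $\int_\Omega\omega_k(\Phi^\ve)\,\tau\cdot\nabla u^\ve\,dx\to0$.
\item[(e)] For each $R\ge1$ the functions
\[
\beta_R^\ve(x)=\inf\fint_{Q(x,R|\lambda|)}\Big|\Phi^\ve(z)-c-\frac{D^{-1}(x)z}{\lambda}\Big|\,dz
\]
tend to $0$ in measure on $\Omega$. The infimum is over $c\in\T^d$ and $0<|\lambda|<R^{-2}$ with $\overline{Q(x,R|\lambda|)}\subset\Omega$.
\end{itemize}
\end{theorem}

For a single Borel map $\Phi:\Omega\to\T^d$, let $f^k=\omega_k(\Phi)$ in $\Omega$ and $f^k=0$ outside $\Omega$, and write $f_j=f^{e_j}$. For $k\ne0$, the squared error in the two conclusions of $(G_2)$, tested on the mode $k$, is
\[
\mathcal E_k(\Phi)=\sup\Big\{\Big|\int f^ku\Big|^2+\Big|\int f^kD\tau\cdot\nabla u\Big|^2:\ \tau\in\R^d,\ \tau\perp k,\ |\tau|=1,\ \|u\|_{H^1(\R^d)}\le1\Big\}.
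\]
Put $\mathcal E=\max_{k\in K}\mathcal E_k$. The distance from local periodicity is
\begin{gather*}
\mathcal P(\Phi)=\inf_\lambda\int_{\R^d}\big(\lambda^2+|\nabla\lambda|^2+\rho_\lambda^2\big)\,dx,\\
\rho_\lambda(x)^2=\sum_{j=1}^d\int_Y\big|f_j\big(x+\lambda(x)D(x)y\big)-e^{2\pi iy_j}f_j(x)\big|^2dy .
\end{gather*}
The infimum is over real Lipschitz functions $\lambda$ with compact support. Thus $\mathcal P$ is small when there is a small, slowly varying period $\lambda(x)$ such that $\Phi(x+\lambda Dy)\approx\Phi(x)+y$.

\begin{theorem}\label{quant}
Let the lattice $D$ be Lipschitz. Then for every $\Phi$ and every $k\in\Z^d\setminus\{0\}$,
\[
\mathcal P(\Phi)\le C\,\mathcal E(\Phi),\qquad \mathcal E_k(\Phi)\le C_k\,\mathcal P(\Phi).
\]
In particular $\mathcal E$ and $\mathcal P$ are comparable. The constants depend only on $d$, on the $W^{1,\infty}$-norms of $D$ and $D^{-1}$, and, for $C_k$, on $k$.
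\end{theorem}

{\it Examples.} (1) Let $D$ be continuous, and use \eqref{PtPhase} on a grid of cubes of side $\ell=\ell_\ve\to0$. Then (a) holds as soon as $\ell/\ve\to\infty$. For arbitrary shifts this threshold is exact. Indeed, let $\ell\le L\ve$, $D=I$ and $\Phi^\ve=x/\ve+\frac12\lfloor x_2/\ell\rfloor e_1$. Let $S$ be a bounded primitive of $(-1)^{\lfloor t\rfloor}$. Then $u^\ve=\ell e^{-2\pi ix_1/\ve}S(x_2/\ell)$ is bounded in $W^{1,\infty}$ and $\omega_{e_1}(\Phi^\ve)\partial_2u^\ve=1$, so (d) fails.

(2) For \eqref{PtPhase} with Lipschitz $D$, the choice $\lambda=(\ve-\dist(\cdot,\Omega))_+$ gives the rate $\mathcal E_k\le C_k(\ve^{1-r}+\ve^{2r})$.

(3) The restriction $d\ge2$ is necessary. For $d=1$, every function of mean zero on $\T$ is a derivative. By Lemma~\ref{compact} below, $(G_p)$ therefore holds for the equidistributed phases $\Phi^\ve=2\dist(x/\ve,\Z)$, which are not locally-periodic.

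\smallskip
We prepare the proofs with five lemmas. The first two adapt standard arguments, see \cite{Al,Br94,MT,Pt13}.

\begin{lemma}\label{compact}
Assume $\omega_k(\Phi^\ve)\rightharpoonup0$ weakly$*$ in $L^\infty(\Omega)$ for all $k\ne0$. Then $\int_\Omega\mathcal L^\ve\psi\to\iint\psi$ for all test functions $\psi$. Every equi-integrable bounded sequence in $L^1(\Omega)$ has a two-scale convergent subsequence. If the sequence is bounded in $L^p$, the limit belongs to $L^p(\Omega\times\T^d)$.
\end{lemma}

\begin{proof}
The Fej\'er means $\psi_N$ of $\psi$ in $y$ are uniformly bounded, and $\sup_y|\psi_N-\psi|\to0$ for a.e.\ $x$. Hence $\sup_\ve\int|v^\ve|\,|\mathcal L^\ve(\psi_N-\psi)|\to0$ if $\{v^\ve\}$ is equi-integrable. It therefore suffices to pass to the limit for $\psi=\phi(x)\omega_k(y)$ with $\phi\in L^\infty$. This gives the first claim.

By the Dunford--Pettis theorem and a diagonal argument, $\lim\int v^\ve\mathcal L^\ve\psi$ exists for all $\psi$ along a subsequence. Suppose $\{v^\ve\}$ is bounded in $L^p$ with $p>1$. The first claim, applied to $|\psi|^{p'}$, bounds this limit by $C\|\psi\|_{L^{p'}}$, so it is represented by some $v\in L^p$. For $p=1$, apply this to the truncations $v^\ve_L$ of $v^\ve$ at height $L\in\mathbb N$. Their limits satisfy $\|v_L-v_{L'}\|_{L^1}\le\sup_\ve\|v_L^\ve-v_{L'}^\ve\|_{L^1}$. By equi-integrability they converge in $L^1$ as $L\to\infty$, and their limit is the two-scale limit of $v^\ve$.
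\end{proof}

\begin{lemma}\label{test}
Assume {\rm(a)}, and let $\theta\in C^\infty(\T^d)$. There are $w^\ve\in C_0^\infty(\Omega)$ such that $w^\ve\to0$ uniformly, $\nabla w^\ve$ is bounded in $L^\infty$, and $\nabla w^\ve-D^{-T}(\nabla\theta)(\Phi^\ve)\to0$ in measure.
\end{lemma}

\begin{proof}
Let $s=\max_n|\lambda_n|/\ell_n$. Choose $\phi_n\in C_0^\infty(\Omega_n;[0,1])$, equal to $1$ at distance at least $\sqrt s\,\ell_n$ from $\partial\Omega_n$, with $|\lambda_n\nabla\phi_n|\le C\sqrt s$. By \eqref{LPeq}, the functions $w^\ve=\sum_n\lambda_n\phi_n\,\theta(c_n+D_n^{-1}x/\lambda_n)$ have the stated properties.
\end{proof}

For an open set $U$, let $\|\cdot\|_{-1,U}$ be the norm dual to $H_0^1(U)$. For $n\in\R^d\setminus\{0\}$ put
\[
[a]_{n,U}=\sup\{\|\partial_\tau a\|_{-1,U}:\ \tau\perp n,\ |\tau|=1\}.
\]
This vanishes when $a$ is a function of $n\cdot x$. We omit $U$ when it is clear. The next lemma is a quantitative div-curl lemma.

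\begin{lemma}\label{DC}
Let $n,m\in\R^d$ be linearly independent. Let $a,b\in L^2(U)$ and $\psi,\chi\in C_0^\infty(U)$, with $\chi=1$ on the support of $\psi$. Then, with $C=C(n,m)$,
\[
\Big|\int_Uab\psi\Big|\le C\|\psi\|_{C^2}\|\chi\|_{C^1}\Big(\big(\|a\|_{-1}+[a]_n\big)\|b\|_{L^2}+\|a\|_{L^2}[b]_m\Big).
\]
\end{lemma}

\begin{proof}
Write $e_i=\tau_i+\sigma_i$ with $\tau_i\perp n$ and $\sigma_i\perp m$. Let $z=(1-\Delta)^{-1}(\psi a)$ in $\R^d$. Then
\[
\|z\|_{H^2}\le C\|\psi\|_{C^2}\|a\|_{L^2},\qquad
\|z\|_{H^1}+\|\partial_{\tau_i}z\|_{H^1}\le C\|\psi\|_{C^2}\big(\|a\|_{-1}+[a]_n\big).
\]
The claim follows from
\[
\int ab\psi=\int\chi b\,(z-\Delta z)=\int\chi bz-\sum_i\int b\,\big(\chi\,\partial_i\partial_{\tau_i}z-\partial_{\sigma_i}\chi\,\partial_iz+\partial_{\sigma_i}(\chi\partial_iz)\big),
\]
since the integral of $b\,\partial_{\sigma_i}(\chi\partial_iz)$ is at most $C[b]_m\|\chi\partial_iz\|_{H^1}$ in modulus.
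\end{proof}

Fix $\varphi\in C_0^\infty(-1,1)$ with $\varphi\ge0$ and $\int\varphi=1$. Put $\Pi(x)=\prod_i\varphi(x_i)$ and $\kappa_1=2\|\varphi'\|_{L^1}\ge 2$. The following rigidity estimate is the core of the paper.

\begin{lemma}\label{rigid}
For every $R\ge4$ there are $\delta_R,C_R>0$ with the following property. Let $f_1,\dots,f_d$ be measurable on $Q_{2R}$, with $|f_1|=\dots=|f_d|\in\{0,1\}$ pointwise and $|\int f_1\Pi|=\frac12$. Assume that
\[
\delta:=\max_{j\ge1}\,[f_j]_{e_j,Q_{2R}}+\max_{j\ge2}\,[f_1f_j]_{e_1+e_j,Q_{2R}}\le\delta_R .
\]
Then there are $\kappa\in\R$ with $\frac14\le|\kappa|\le\kappa_1$, and constants $c_j$ with $|c_j|=1$, such that
\[
\sum_j\|f_j-c_je^{i\kappa x_j}\|_{L^2(Q_R)}\le C_R\,\delta .
\]
\end{lemma}

\begin{proof}
Let $I_s=(-R-s,R+s)$ and $U_s=I_s^d$ for $0\le s\le4$. Write $(h,\zeta)=\int h\zeta\,dt$ for functions of one variable. Constants depend on $R$ and $d$.

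\emph{Step 1: reduction to one variable.} Let $h_j(x_j)$ be the integral of $f_j\prod_{l\ne j}\varphi(x_l)$ over all variables except $x_j$. Then $|h_j|\le1$ and $|(h_1,\varphi)|=\frac12$. We claim that $a_j=f_j-h_j(x_j)$ satisfies
\begin{equation}\label{ridge}
\|a_j\|_{-1,U_4}+[a_j]_{e_j,U_4}=O(\delta).
\end{equation}
The second term equals $[f_j]_{e_j,U_4}$. For the first, let $\psi\in C_0^\infty(U_4)$ and $P_l\psi=\varphi(x_l)\int\psi\,dx_l$. Then $\int a_j\psi=\int f_j\,(1-\prod_{l\ne j}P_l)\psi$. Each function $(1-P_l)\tilde\psi$ has zero integral in $x_l$. Telescoping the product and integrating in $x_l$ therefore gives $(1-\prod_{l\ne j}P_l)\psi=\sum_{l\ne j}\partial_l\Theta_l$, with $\Theta_l\in C_0^\infty(U_4)$ and $\|\Theta_l\|_{H^1}\le C\|\psi\|_{H^1}$. This proves \eqref{ridge}.

\emph{Step 2: the functional equation.} Let $\zeta\in C_0^\infty(I_3)$. The traces of a function in $H_0^1(U_4)$ on the planes $\{x_i=t\}$ are bounded in $L^2$ by its $H^1$-norm. Hence multiplication by $\zeta(x_i)$ has norm $O(\|\zeta\|_{H^1})$ on $H_0^1(U_4)$, and so on its dual, as well as on $L^2(U_4)$. It commutes with $\partial_l$ for $l\ne i$.

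Let $j\ge2$ and $i\in\{1,j\}$. Write $f_1f_j-h_1h_j=a_1f_j+h_1a_j$, and in both products attach $\zeta(x_i)$ to the factor with index $i$. Lemma~\ref{DC} and \eqref{ridge} give
\begin{equation}\label{prod}
\int\big(f_1f_j-h_1(x_1)h_j(x_j)\big)\zeta(x_i)\psi=O\big(\delta\|\zeta\|_{H^1}\|\psi\|_{C^2}\big)\quad\text{for }\psi\in C_0^\infty(U_{7/2}).
\end{equation}
Now let $\xi,\zeta\in C_0^\infty(I_3)$ and $\Psi=\xi(x_1)\zeta(x_j)\prod_{l\ne1,j}\varphi(x_l)$. By hypothesis, $\int f_1f_j(\partial_1-\partial_j)\Psi=O(\delta\|\Psi\|_{H^1})$. We replace $f_1f_j$ by $h_1h_j$ using \eqref{prod}, with either $\zeta,\zeta'$ or $\xi,\xi'$ as the multipliers. A fixed cut-off in the same variable, equal to $1$ on $I_3$, is included in $\psi$. The result is
\begin{equation}\label{pex}
(h_1,\xi')(h_j,\zeta)-(h_1,\xi)(h_j,\zeta')=O\big(\delta\min\{\|\xi\|_{C^3}\|\zeta\|_{H^2},\ \|\xi\|_{H^2}\|\zeta\|_{C^3}\}\big).
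\end{equation}

\emph{Step 3: exponentials.} Suppose that for some index $i$ and some $\mu\in\mathbb C$ with $|\mu|\le\kappa_1$,
\begin{equation}\label{ode}
(h_i,\zeta'+\mu\zeta)=O(\delta\|\zeta\|_{H^2})\quad\text{for all }\zeta\in C_0^\infty(I_3).
\end{equation}
Any $\theta\in C_0^\infty(I_3)$ can be written as $\theta=\zeta'+\mu\zeta+(\theta,e^{\mu t})\varphi e^{-\mu t}$, where
\[
\zeta(t)=e^{-\mu t}\int_{-\infty}^t\big(\theta(s)e^{\mu s}-(\theta,e^{\mu\,\cdot})\varphi(s)\big)\,ds .
\]
Here $\zeta\in C_0^\infty(I_3)$ and $\|\zeta\|_{H^2}\le C\|\theta\|_{H^1}$. So $\|h_i-c_ie^{\mu t}\|_{-1,I_3}=O(\delta)$, with $c_i=(h_i,\varphi e^{-\mu t})=O(1)$. By \eqref{ridge}, the function $W_i=c_ie^{\mu x_i}$ satisfies
\begin{equation}\label{weak}
\|f_i-W_i\|_{-1,U_3}+[f_i-W_i]_{e_i,U_3}=O(\delta).
\end{equation}
Taking $\xi=\varphi$ in \eqref{pex} gives \eqref{ode}, and hence \eqref{weak}, for all $i\ge2$, with the common value $\mu=-(h_1,\varphi')/(h_1,\varphi)$.

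\emph{Step 4: the exponentials have modulus one.} Let $j\geq 2$ and $\{i,l\}=\{1,j\}$, and assume \eqref{weak} for $i$. Put $b=f_i-W_i$. Since $f_l=f_l|f_i|^2$,
\[
f_l\,(1-|W_i|^2)=(f_1f_j)\,\bar b+f_l\,b\,\overline{W_i}.
\]
Both $e_1+e_j$ and $e_l$ are independent of $e_i$, so Lemma~\ref{DC} yields
\begin{equation}\label{mod}
\int f_l\,(1-|W_i|^2)\,\psi=O(\delta\|\psi\|_{C^2})\quad\text{for }\psi\in C_0^\infty(Q_1).
\end{equation}
Take $i=j$, $l=1$, and replace $f_1$ by $h_1$ using \eqref{ridge}. Put $J=|c_j|^2(e^{2t\re\mu},\varphi)$. The choices $\psi=\Pi$ and $\psi=\partial_j\Pi$ give $1-J=O(\delta)$ and $J\re\mu=O(\delta)$. For small $\delta$ it follows that $\re\mu=O(\delta)$ and $|c_j|=1+O(\delta)$. Hence, for $j\ge2$, \eqref{weak} remains true with $\mu$ replaced by $i\kappa$, where $\kappa=\operatorname{Im}\mu$, and with $c_j$ normalised to $|c_j|=1$.

Next take $j=2$ and $\zeta=\varphi e^{-i\kappa t}$ in \eqref{pex}. We have $(h_2,\zeta)=c_2+O(\delta)$ and $(h_2,\zeta')=-i\kappa c_2+O(\delta)$. So \eqref{ode} and \eqref{weak} hold for the index $1$, with $\mu=i\kappa$. Now \eqref{mod}, for $W_1$ and $f_2$ with $\psi=e^{-i\kappa x_2}\Pi$, gives $|c_1|=1+O(\delta)$, and we normalise $c_1$ as well. Finally,
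\[
1-|\kappa|\le|(e^{i\kappa t},\varphi)|=\tfrac12+O(\delta),
\]
so $|\kappa|\ge\frac14$ for small $\delta$. Also $|\kappa|\le\kappa_1$ by the definition of $\mu$.

\emph{Step 5: from $H^{-1}$ to $L^2$.} Put $v_j=f_j\overline{W_j}-1$ and, for $j\ge2$, $u_j=f_1f_j\overline{W_1W_j}-1$. The function $W_1W_j$ depends only on $x_1+x_j$. Therefore on $U_3$
\[
\|v_j\|_{-1}+[v_j]_{e_j}=O(\delta),\qquad [u_j]_{e_1+e_j}=O(\delta),\qquad |u_j|\le|v_1|+|v_j| .
\]
For $i\in\{1,j\}$, expanding the products and using $|f_1|=|f_j|\in\{0,1\}$ gives the pointwise relation
\begin{equation}\label{identity}
u_j\bar v_i+v_1v_j=2-2\re\big(f_i\overline{W_i}\big)\ge|v_i|^2 .
\end{equation}
Lemma~\ref{DC} applies to both products on the left. Let $X(s)^2=\sum_j\int_{U_s}|v_j|^2$ and $0\le s<t\le1$. Use Lemma~\ref{DC} on $U_t$, with $\psi\ge0$, $\psi=1$ on $U_s$, and $\|\psi\|_{C^2}\|\chi\|_{C^1}\le C(t-s)^{-3}$. Then \eqref{identity} gives
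\[
X(s)^2\le C(t-s)^{-3}\,\delta\,X(t).
\]
With $s_n=1-2^{-n}$ this implies $X(s_n)\le(C8^n\delta)^{1/2}X(s_{n+1})^{1/2}$. Since $X$ is bounded, iteration yields $X(0)\le\prod_{n\ge0}(C8^n\delta)^{2^{-n-1}}=8C\delta$.
\end{proof}

We now rescale this estimate. Fix $\Lambda\ge1$ with $Q_{1/\Lambda}\subset D(x)Q_1\subset Q_\Lambda$ for all $x$, and write $R^*=2\Lambda^2R$. We say that a non-negative $\nu\in L^1(\R^d)$ \emph{controls} $\Phi$ if
\begin{equation}\label{control}
\Big|\int f^kD\tau\cdot\nabla\psi\Big|\le\int\nu^{1/2}\big(|\nabla\psi|+|\psi|\big)
\end{equation}
for all $k\in K$, all unit vectors $\tau\perp k$ and all $\psi\in C_0^\infty(\R^d)$. The scale will be selected by means of
\[
m(x,r)=\Big|\int f_1\big(x+rD(x)z\big)\Pi(z)\,dz\Big| .
\]
This is continuous in $r>0$ and tends to $0$ as $r\to\infty$. It tends to $1$ as $r\to0$ if $x\in\Omega$ is a Lebesgue point of $f_1$.

\begin{lemma}\label{scaled}
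For every $R\ge4$ there are $\eta_R,C_R>0$, depending only on $R,d,\Lambda$, with the following property. Suppose that $\nu$ controls $\Phi$, that $0<r\le1$ and $m(x,r)=\frac12$, and that
\[
\sigma:=\fint_{Q(x,R^*r)}\big(\nu+|D-D(x)|^2\big)\le\eta_R .
\]
Then there are $c\in\T^d$ and $\lambda\in\R$ with $2\pi r/\kappa_1\le|\lambda|\le8\pi r$ such that
\[
\sum_j\fint_{Q(x,Rr)}|f_j-W_j|^2\le C_R\,\sigma,\qquad W_j(z)=\omega_{e_j}\big(c+D^{-1}(x)z/\lambda\big).
\]
\end{lemma}

\begin{proof}
Let $A=D(x)$ and $\tilde f^k(z)=f^k(x+rAz)$ on $Q_{2\Lambda R}$. Write $A\tau=D\tau+(A-D)\tau$ and change variables in \eqref{control}. Since $x+rAQ_{2\Lambda R}\subset Q(x,R^*r)$ and $r\le1$, the Cauchy--Schwarz inequality gives $[\tilde f^k]_{k,Q_{2\Lambda R}}\le C\sigma^{1/2}$ for $k\in K$. Apply Lemma~\ref{rigid} with radius $\Lambda R$. Put $\lambda=2\pi r/\kappa$, and note that $x+rAQ_{\Lambda R}\supset Q(x,Rr)$.
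\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a)$\Rightarrow$(b). For $k\ne0$ let $w^\ve$ be given by Lemma~\ref{test} with $\theta=\omega_{-k}$. Since $\nabla w^\ve\rightharpoonup0$, we get $\omega_{-k}(\Phi^\ve)\rightharpoonup0$, so Lemma~\ref{compact} applies. Let $u^\ve\rightharpoonup u$ in $W^{1,p}(\Omega)$. Then $u^\ve\to u$ in $L^1$, and hence two-scale. The gradients are equi-integrable, so along a subsequence they converge two-scale to some $\xi\in L^p$.

Let $\xi_k(x)$ be the Fourier coefficients of $\xi(x,\cdot)$. Then $\xi_0=\nabla u$. For $\phi\in C_0^\infty(\Omega)$,
\[
\int\phi\,(\partial_iu^\ve\partial_jw^\ve-\partial_ju^\ve\partial_iw^\ve)=-\int w^\ve(\partial_iu^\ve\partial_j\phi-\partial_ju^\ve\partial_i\phi)\to0 .
\]
By equi-integrability we may replace $\nabla w^\ve$ on the left by $-2\pi iD^{-T}k\,\omega_{-k}(\Phi^\ve)$. It follows that $\xi_k$ is parallel to $D^{-T}k$ a.e. Thus $F=D^T(\xi-\nabla u)$ has mean zero and is curl-free in $y$. So $F=\nabla_yu_1$ with $u_1=\Delta_y^{-1}\dv_yF$. This operator is convolution with an integrable kernel, so $u_1\in L^p$.

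(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d). Every subsequence of $\{u^\ve\}$ has a further subsequence to which $(G_p)$ applies. Use the test function $\tau(x)\omega_k(y)$. The limit is zero, because $\int\omega_k\,dy=0$ and $\int\nabla_yu_1\,\omega_k\,dy$ is parallel to $k$.

(d)$\Rightarrow$(e). Let $f^{k,\ve}$, $f^\ve_j$ and $m^\ve$ be associated with $\Phi^\ve$. Taking $u^\ve=x_i$ and $\tau=\phi De_2$ with $\phi\in L^\infty$ in (d) shows that $f_1^\ve\rightharpoonup0$.

Fix $k\in K$ and a unit vector $\tau\perp k$. Let $\nabla u^\ve$ be the orthogonal projection of $f^{k,\ve}D\tau$ onto the gradients in $L^2(\R^d)^d$. It is bounded in $L^2$. We use Lipschitz truncation \cite[\S6.6]{EG}: for $L>0$ there are $CL$-Lipschitz functions $u_L^\ve$ with $|\{\nabla u^\ve\ne\nabla u_L^\ve\}|\le CL^{-2}\|\nabla u^\ve\|_{L^2}^2$. Consequently $\|\nabla u^\ve-\nabla u_L^\ve\|_{L^1}\le C/L$, and
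\[
\|\nabla u^\ve\|_{L^2}^2=\int f^{k,\ve}D\tau\cdot\overline{\nabla u^\ve}\le\Big|\int f^{k,\ve}D\tau\cdot\overline{\nabla u_L^\ve}\Big|+\frac CL .
\]
Since $D\tau\cdot D^{-T}k=0$, (d) shows that $\nabla u^\ve\to0$ in $L^2$. Let $\nu^\ve$ be the sum of $|\nabla u^\ve|^2$ over $k\in K$ and over $\tau$ in an orthonormal basis of $k^\perp$. Then $\nu^\ve$ controls $\Phi^\ve$, and $\nu^\ve\to0$ in $L^1$.

By the weak maximal inequality, every subsequence has a further subsequence along which $M\nu^\ve\to0$ a.e. Let $x\in\Omega$ be a point where this holds, and which is a Lebesgue point of $D$ and of every $f_1^\ve$. Let $r^\ve$ be the smallest solution of $m^\ve(x,r)=\frac12$. For each fixed $r$ we have $m^\ve(x,r)\to0$, and so $r^\ve\to0$. Thus, for every radius, the quantity $\sigma$ of Lemma~\ref{scaled} at $(x,r^\ve)$ tends to $0$. Apply that lemma with radius $8\pi R$. The cube $Q(x,R|\lambda|)$ lies in $Q(x,8\pi Rr^\ve)$ and has comparable volume, so $\beta_R^\ve(x)\to0$. This proves (e).

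(e)$\Rightarrow$(a). Let $0<\eta<1$. Choose $R\ge1/\eta$ so large that, for $x\in\Omega$ outside a set of measure $\eta$, we have $\fint_{Q(x,s)}|D-D(x)|\le\eta$ for all $s\le1/R$. For small $\ve$ we also have $\beta_R^\ve(x)<\eta$ outside a set of measure $\eta$. For each remaining $x$, choose admissible $c,\lambda$ for which the average in (e) is less than $\eta$. Take the half-open dyadic cube containing $x$ whose side lies in $(R|\lambda|/2,R|\lambda|]$. It is contained in $Q(x,R|\lambda|)$ and has at least $4^{-d}$ times its volume.

The maximal cubes among these are disjoint and cover $\Omega$ up to measure $2\eta$. Keep finitely many of them, covering $\Omega$ up to measure $3\eta$, together with their data $c,\lambda,D(x)$. The left-hand side of \eqref{LPeq} is then at most $C\eta$. Letting $\eta\to0$ slowly with $\ve$ gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
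\emph{The bound $\mathcal E_k\le C_k\mathcal P$.} Let $\lambda$ be admissible. Choose a smooth $\theta$, supported in the interior of $Y$, with $2\pi i\int\theta\omega_k=1$. Then $-\int\omega_k\nabla\theta=k$. Put
\[
\mathcal W(x,s,A)=s\int f^k(x+sAy)\theta(y)\,dy,\qquad w(x)=\mathcal W\big(x,\lambda(x),D(x)\big).
\]
For $s\ne0$, the substitution $z=x+sAy$ shows that $\mathcal W$ is smooth and, for $A$ in the range of $D$,
\[
\nabla_x\mathcal W=-A^{-T}\int f^k(x+sAy)\nabla\theta(y)\,dy,\qquad|\partial_s\mathcal W|\le C,\qquad|\mathcal W|+|\partial_A\mathcal W|\le C|s| .
\]
Hence $w$ is Lipschitz with compact support. For all points $x,x'$ we have
\[
|f^k(x')-\omega_k(y)f^k(x)|\le C_k\sum_j|f_j(x')-e^{2\pi iy_j}f_j(x)| .
\]
So $h=f^kD^{-T}k-\nabla w$ satisfies
\[
|w|+|h|\le C_k\big(|\lambda|+|\nabla\lambda|+\rho_\lambda\big)\quad\text{a.e.\ on }\{\lambda\ne0\}.
\]
The same bound holds a.e.\ on $\{\lambda=0\}$, where $w=0$, $\nabla w=0$ and $\rho_\lambda^2=2d\chi_\Omega$.

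Let $X=Dk/|k|^2$ and $S=X\otimes D\tau-D\tau\otimes X$. Then $X\cdot D^{-T}k=1$ and $D^{-T}k\cdot S\nabla u=D\tau\cdot\nabla u$. For smooth $u$ this gives
\[
\int f^ku=\int h\cdot Xu-w\dv(Xu),\qquad\int f^kD\tau\cdot\nabla u=\int h\cdot S\nabla u-w\dv(S\nabla u).
\]
The matrix $S$ is skew-symmetric and Lipschitz, so $|\dv(S\nabla u)|\le C|\nabla u|$. The bound follows.

\emph{The bound $\mathcal P\le C\mathcal E$.} Note that $\mathcal E>0$. Apply the Riesz representation theorem in $H^1(\R^d)$ to the functionals that define $\mathcal E$, with $\tau$ in an orthonormal basis of $k^\perp$. This gives a function $\nu$ with $\int\nu\le C\mathcal E$ that controls $\Phi$ and also satisfies
\begin{equation}\label{meanctrl}
\Big|\int f_1\psi\Big|\le\int\nu^{1/2}\big(|\nabla\psi|+|\psi|\big).
\end{equation}
Set $L=4\Lambda^2\kappa_1$ and $R=4L+40\Lambda$. Let $\eta>0$ be a small constant, depending only on $d$ and the norms of $D^{\pm1}$. Let $\mathcal G$ be the set of Lebesgue points $x\in\Omega$ of $f_1$ with $M\nu(x)\le\eta$. Then $|\Omega\setminus\mathcal G|\le C\mathcal E$.

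\emph{Step 1: the scale.} For $x\in\mathcal G$ let $r=r(x)$ be the largest solution of $m(x,r)=\frac12$. Testing \eqref{meanctrl} with the rescaled function $\Pi$ gives $\frac12\le C(1+r^{-1})(\fint_{Q(x,\Lambda r)}\nu)^{1/2}$. For small $\eta$ it follows that
\begin{equation}\label{rsmall}
r^2\le C\fint_{Q(x,\Lambda r)}\nu\le C\eta\le1 .
\end{equation}
As $D$ is Lipschitz, the term $|D-D(x)|^2$ in $\sigma$ is therefore bounded by a constant times the average of $\nu$. So Lemma~\ref{scaled} applies at $(x,r(x))$, both with radius $R$ and with radius $3R^*$. We claim that for $x,x'\in\mathcal G$
\begin{equation}\label{compar}
Q(x,R^*r(x))\cap Q(x',R^*r(x'))\ne\emptyset\quad\Longrightarrow\quad r(x')\ge r(x)/L .
\end{equation}
We may assume $r(x')\le r=r(x)$. The set $x'+(r/L)D(x')Q_1$ then lies in $Q(x,3R^*r)$. Let $W_1$ be the wave given by Lemma~\ref{scaled} at $(x,r)$ with radius $3R^*$. On this set $|W_1-W_1(x')|\le\Lambda^2\kappa_1/L=\frac14$. Hence $m(x',r/L)\ge\frac34-C\sqrt\eta\ge\frac12$, and \eqref{compar} follows from the maximality of $r(x')$.

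\emph{Step 2: the covering.} Take a compact subset of $\mathcal G$ whose complement in $\mathcal G$ has measure at most $\mathcal E$. By Vitali's lemma there are finitely many $x_n\in\mathcal G$ such that, with $r_n=r(x_n)$, the cubes $Q(x_n,r_n/3)$ are disjoint and $U=\bigcup_nQ(x_n,r_n)$ covers this subset. Thus $|\Omega\setminus U|\le C\mathcal E$. By \eqref{compar}, each cube $Q(x_n,R^*r_n)$ meets at most $C$ of the others. Let $\nu_n\le\eta$ be the average of $\nu$ over it. Then $\sum_nr_n^d\nu_n\le C\mathcal E$. Lemma~\ref{scaled} provides periods $\lambda_n$ and waves $W_j^n$ with
\begin{equation}\label{local}
\sum_j\fint_{Q(x_n,Rr_n)}|f_j-W_j^n|^2\le C\nu_n .
\end{equation}

Write $l\sim n$ if $Q(x_l,2r_l)$ meets $Q(x_n,2r_n)$, and put $\bar\nu_n=\sum_{l\sim n}\nu_l$. Then $\bar\nu_n\le C\eta$ and $\sum_nr_n^d\bar\nu_n\le C\mathcal E$. If $l\sim n$, then $Q(x_n,2r_n)\subset Q(x_l,Rr_l)$, so $\fint_{Q(x_n,2r_n)}|W_1^n-W_1^l|^2\le C\bar\nu_n$. Let $\xi$ be the difference of the wave vectors of $W_1^n$ and $W_1^l$. As $r_n|\xi|\le C$, this average is at least
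\[
2-2\prod_i\Big|\frac{\sin(2r_n\xi_i)}{2r_n\xi_i}\Big|\ge c\,r_n^2|\xi|^2 .
\]
The wave vector of $W_1^n$ is $2\pi D^{-T}(x_n)e_1/\lambda_n$. Moreover $|D^{-1}(x_l)-D^{-1}(x_n)|\le Cr_n\le C\nu_n^{1/2}$ by \eqref{rsmall}. We conclude that
\begin{equation}\label{lam}
|\lambda_l-\lambda_n|\le Cr_n\bar\nu_n^{1/2}\quad\text{for }l\sim n .
\end{equation}

\emph{Step 3: the period function.} Choose $\psi_n\in C_0^\infty(Q(x_n,2r_n);[0,1])$ with $\psi_n=1$ on $Q(x_n,r_n)$ and $|\nabla\psi_n|\le C/r_n$. Put $\phi_n=\psi_n\prod_{l<n}(1-\psi_l)$ and $\lambda=\sum_n\phi_n\lambda_n$. Then $\sum_n\phi_n=1$ on $U$, $|\nabla\phi_n|\le C/r_n$, and $|\lambda|+|\nabla\lambda|\le C$ everywhere. On $Q(x_n,r_n)$ we have $\lambda-\lambda_n=\sum_l\phi_l(\lambda_l-\lambda_n)$. So \eqref{lam} and \eqref{rsmall} give
\[
|\lambda/\lambda_n-1|+|\nabla\lambda|+|\lambda|\le C\bar\nu_n^{1/2}\quad\text{on }Q(x_n,r_n).
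\]
For small $\eta$ this implies $|\lambda/\lambda_n-1|\le\frac12$, so $x+\lambda(x)D(x)Y\subset Q(x_n,Rr_n)$ for $x\in Q(x_n,r_n)$. For these $x$ and $y\in Y$,
\[
\big|W_j^n(x+\lambda Dy)-e^{2\pi iy_j}W_j^n(x)\big|\le C\Big|\frac{\lambda}{\lambda_n}D^{-1}(x_n)D(x)-I\Big|\le C\bar\nu_n^{1/2}.
\]
Together with \eqref{local}, this yields $\rho_\lambda(x)^2\le C\bar\nu_n+C\sum_j|f_j(x)-W_j^n(x)|^2$. Hence the integral of $\lambda^2+|\nabla\lambda|^2+\rho_\lambda^2$ over $U$ is at most $C\sum_nr_n^d\bar\nu_n\le C\mathcal E$.

Outside $U$ the integrand is bounded, and it vanishes outside $\Omega\cup\bigcup_nQ(x_n,2r_n)$. We know that $|\Omega\setminus U|\le C\mathcal E$. Since $|f_1-W_1^n|=1$ outside $\Omega$, \eqref{local} gives $|Q(x_n,2r_n)\setminus\Omega|\le Cr_n^d\nu_n$. Summing over $n$ completes the proof.
\end{proof}

\section{Homogenization of elastic media and plywood structures}\label{hom}
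We say that $E^\ve$ \emph{H-converges} to $E^*$ if, for all data, the solutions and stresses of \eqref{elast} converge weakly, in $H^1$ and $L^2$ respectively, to those of the problem with tensor $E^*$, see \cite{MuTa}. We call a Borel elasticity tensor $E(x,y)$ \emph{admissible} if for each $\eta>0$ there are test functions $E_\eta$ and $\vartheta_\eta$ with $|E-E_\eta|\le\vartheta_\eta$ and $\iint\vartheta_\eta^2\le\eta$. For symmetric matrices $\Xi$ the cell formula reads
\begin{equation}\label{cell}
E^{\rm hom}(x)\,\Xi:\Xi=\min_{v\in H^1(\T^d)^d}\int_{\T^d}E(x,y)\big(\Xi+e_D(v)\big):\big(\Xi+e_D(v)\big)\,dy,
\end{equation}
where $e_D(v)$ is the symmetric part of $\nabla_yv\,D^{-1}(x)$.

\begin{theorem}\label{cellthm}
A microstructure is locally-periodic with lattice $D$ if and only if $\mathcal L^\ve E$ H-converges to $E^{\rm hom}$ for every admissible $E$. For the ``if'' part it suffices to consider $E=\alpha(y)\,\mathrm{Id}$ with $\alpha=2\pm\cos(2\pi k\cdot y)$ and $\alpha=2\pm\sin(2\pi k\cdot y)$, $k\in K$.
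\end{theorem}

\begin{proof}
Let the microstructure be locally-periodic. By Korn's inequality the solutions $u^\ve$ are bounded in $H^1$. By Theorem~\ref{main}, along a subsequence $e(u^\ve)\to e(u)+e_D(u_1)$ two-scale. Lemma~\ref{compact} gives $\limsup\|\mathcal L^\ve(E-E_\eta)\|_{L^2}^2\le\eta$. So the stresses converge two-scale to $\sigma=E\,(e(u)+e_D(u_1))$, and $-\dv\int\sigma\,dy=G$.

Test \eqref{elast} with $\phi w^\ve b$, where $\phi\in C_0^\infty(\Omega)$, $b\in\R^d$, and $w^\ve$ comes from Lemma~\ref{test}. In the limit, $\iint\phi\,\sigma:e_D(\theta b)=0$. Hence for a.e.\ $x$ the function $u_1(x,\cdot)$ is a minimiser in \eqref{cell} for $\Xi=e(u)(x)$, and $\int\sigma\,dy=E^{\rm hom}e(u)$. The limit problem has a unique solution, so the whole sequence converges.

For the converse we verify (d). Fix $k\in K$ and one of the four functions $\alpha$, and put $\alpha^\ve=\alpha(\Phi^\ve)$. Let $\tau$ be a unit vector orthogonal to $D^{-T}(x)k$. Then $D^{-1}(x)\tau\cdot\nabla\alpha=0$, so $\int\alpha\,(\tau\otimes\tau):e_D(v)\,dy=0$ for all $v$. Therefore
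\begin{equation}\label{lamin}
E^{\rm hom}(x)\,(\tau\otimes\tau):(\tau\otimes\tau)=2 .
\end{equation}
Let $u^\ve$ be real, with $u^\ve\rightharpoonup0$ weakly$*$ in $W^{1,\infty}$. Along a subsequence $\alpha^\ve\rightharpoonup\bar\alpha$ and $\alpha^\ve\nabla u^\ve\rightharpoonup q$.

Fix a symmetric $\Xi$, a vector $b$ and $0\le\phi\in C_0^\infty(\Omega)$, and put $v^\ve=\Xi x+u^\ve b$. Take $z\in H_0^1(\Omega)^d$ equal to $\Xi x$ near the support of $\phi$. Let $z^\ve$ solve \eqref{elast} with $g=0$ and $G=-\dv(E^{\rm hom}e(z))$. Then
\[
\alpha^\ve|\Xi|^2+2\,\Xi b\cdot\alpha^\ve\nabla u^\ve+C|b|^2\ge\alpha^\ve|e(v^\ve)|^2\ge\alpha^\ve e(z^\ve):\big(2e(v^\ve)-e(z^\ve)\big).
\]
Multiply by $\phi$ and pass to the limit, using H-convergence and the div-curl lemma on the right. We obtain
\[
\bar\alpha|\Xi|^2+2\,\Xi b\cdot q+C|b|^2\ge E^{\rm hom}\Xi:\Xi\quad\text{a.e.}
\]
By density, the exceptional set can be chosen independent of $\Xi$ and $b$. With $\Xi=\tau\otimes\tau$ and $b=t\tau$, \eqref{lamin} gives $\bar\alpha+2t\,\tau\cdot q+Ct^2\ge2$ for all real $t$.

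Taking $t=0$ for both signs in $\alpha$ shows that $\bar\alpha=2$. It then follows that $\tau\cdot q=0$. Thus $\omega_k(\Phi^\ve)\rightharpoonup0$, and $\omega_k(\Phi^\ve)\,\tau\cdot\nabla u^\ve\rightharpoonup0$ for every field $\tau$ as in (d). For a general sequence $u^\ve$ in (d), pass to a subsequence, subtract its weak limit, and treat real and imaginary parts separately.
\end{proof}

We return to the plywood structure. Its effective tensor was obtained in \cite{Pt13} for $\gamma\in C^2$, through an approximation on cubes of side $\ve^r$ with $2/3<r<1$. Criterion (e) applies without this approximation.

\begin{theorem}\label{ply}
Let $\gamma$ be differentiable almost everywhere; for example, $\gamma$ may be any function of bounded variation. Let $E^\ve=E_1$ in the set $\Omega_f^\ve$ of \eqref{fibres} and $E^\ve=E_2$ elsewhere, with constant elasticity tensors $E_1,E_2$. Then $E^\ve$ H-converges. For a.e.\ $x$, the limit is the effective tensor of the periodic composite that has tensor $E_1$ in the cylinders of radius $a$ around the lines
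\[
\mathcal R(\gamma(x_3))^{-1}\{(s,\ k_2+w(x)k_3,\ k_3):\ s\in\R\},\qquad k_2,k_3\in\Z,
\]
and tensor $E_2$ outside them. Here $w(x)=\gamma'(x_3)\big(x_1\cos\gamma(x_3)+x_2\sin\gamma(x_3)\big)$.
\end{theorem}

\begin{proof}
Let $b(x)\in[0,1)^2\times\{0\}$ be congruent to $\gamma'(x_3)\mathcal R'(\gamma(x_3))x$ modulo $\Z^3$. Then $b_2\equiv-w$ modulo $1$. We take Borel representatives of $b$ and of $\mathcal R(\gamma(x_3))$, and define
\[
\Phi^\ve(x)=\Psi^\ve(x)+t^\ve(x_3)\,b(x),\qquad D^{-1}(x)=\mathcal R(\gamma(x_3))+b(x)\otimes e_3 .
\]
The matrix $D^{-1}$ is bounded and has determinant $1$, so $D$ is a lattice.

Let $x\in\Omega$ be a Lebesgue point of $b$ such that $\gamma$ is differentiable at $x_3$. For $z\in Q_R$ write $s^\ve(x_3+\ve z_3)-s^\ve(x_3)=\ve j$. Then $j$ is a bounded integer, and $t^\ve(x_3+\ve z_3)-t^\ve(x_3)=z_3-j$. Differentiability at $x_3$ gives, uniformly in $z$,
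\[
\Psi^\ve(x+\ve z)-\Psi^\ve(x)=\mathcal R(\gamma(x_3))z+j\,\gamma'(x_3)\mathcal R'(\gamma(x_3))x+o(1).
\]
The middle term on the right is congruent to $jb(x)$. Therefore, in $\T^3$,
\[
\big|\Phi^\ve(x+\ve z)-\Phi^\ve(x)-D^{-1}(x)z\big|\le|b(x+\ve z)-b(x)|+o(1).
\]
So (e) holds with $\lambda=\ve$.

Let $t(y_3)\in[-\frac12,\frac12)$ represent $y_3\in\T$, and put
\[
q(x,y)=\min\big\{\tfrac14,\ \dist\big(y_2-b_2(x)t(y_3),\Z\big)^2+t(y_3)^2\big\}.
\]
Then $\Omega_f^\ve=\{\mathcal L^\ve q\le a^2\}$. The function $q$ is continuous in $y$, and $\{q=a^2\}$ is a null set. Hence $E=E_2+(E_1-E_2)\chi_{\{q\le a^2\}}$ is admissible, and Theorem~\ref{cellthm} applies to $E^\ve=\mathcal L^\ve E$. In the variable $D(x)y$, the set $\{q(x,\cdot)\le a^2\}$ is the stated array of cylinders, and \eqref{cell} is its periodic cell formula.
\end{proof}

\section{Conclusion}
For $d\ge2$, the form \eqref{form} of two-scale limits of gradients, the cell formula and local periodicity are equivalent properties of a microstructure. Thus the construction of \cite{Br94,Pt13}, with variable cube size and period, is asymptotically the only one to which this two-scale calculus applies. It is enough to test $2d-1$ Fourier modes. The equivalence holds for measurable lattices, while the two-sided estimate is proved for Lipschitz lattices. We have not treated quasi-periodic media, whose phases take values in a torus of dimension larger than $d$.

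\end{document}
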